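\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\vol{\mathrm{vol}}
\def\PP{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}

\begin{document}
\title{Uniformly distributed periodic orbits of hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an expanding map, Anosov map or Anosov flow has periodic orbits that are both separated and dense to the optimal order if and only if it preserves a measure comparable to volume. When this measure is ergodic, its entropy is the growth rate of the optimally separated orbits. This answers the questions of Yu and Gan on nonlinear systems. In the other direction, a $C^1$-generic area preserving surface diffeomorphism has optimally separated, equidistributed periodic orbits only if it is Anosov.
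\end{abstract}

\section{Introduction}

Let $f$ be a map or a flow on a compact metric space $(X,d)$. We write $f^t$ in both cases, with $t$ an integer for maps. For the orbit $O$ of a periodic point $z$ with least period $T(O)\ge2$, denote by $\mu_O$ the invariant probability measure on $O$, and put
$$
d(O)=\min\{d(f^az,f^bz):1\le b-a\le T(O)-1\},\qquad r(O)=\max_{x\in X}d(x,O).
$$
For a map, $d(O)$ is the least distance between two points of $O$. Answering a question of Y. Shi, Yu and Gan \cite{YG} showed that every ergodic endomorphism of the $n$-torus has periodic orbits with $T(O)\to\infty$ and $d(O)^nT(O)$ bounded below. Their proof is arithmetic and needs the map to be linear. They asked the following.

\begin{question}[Yu--Gan]\label{Q}
Do such orbits exist for all small perturbations of a linear expanding circle map, or does their existence force a smooth conjugacy to the linear map? What happens for conservative perturbations of hyperbolic toral endomorphisms?
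\end{question}

We answer this question without any perturbative or algebraic assumption. By a {\em hyperbolic system} with exponent $s$ we mean one of the following.
\begin{itemize}
\item[(a)] A $C^1$ local diffeomorphism of a closed connected $s$-manifold $X$, with a continuous invariant subbundle $F\ne TX$, possibly zero, such that $Df$ uniformly contracts $F$ and uniformly expands $TX/F$. This includes expanding maps, Anosov diffeomorphisms and Anosov endomorphisms.
\item[(b)] The Anosov flow of a $C^2$ vector field on a closed connected $(s+1)$-manifold $X$.
\item[(c)] A Lipschitz, open, distance expanding, topologically mixing map of a compact metric space $X$ which carries a probability measure $\vol$ with $\vol\,B(x,r)\asymp r^s$ for small $r$, where $s>0$.
\end{itemize}
In (a) and (b), $\vol$ is the normalized Riemannian volume. A probability measure $\mu$ is {\em regular} if $C^{-1}\vol\le\mu\le C\,\vol$ for some $C$.

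\begin{theorem}\label{main}
Let $f$ be a hyperbolic system preserving a regular measure $\mu$. There is $C>0$ such that for every large integer $N$ there is a periodic orbit $O$ with $N/2\le T(O)\le2N$ and
\begin{equation}\label{delone}
d(O)\ge C^{-1}N^{-1/s},\qquad r(O)\le CN^{-1/s}.
\end{equation}
In case (a) one can also require that $T(O)=N$, and that $X$ is partitioned into sets $X_x\subset B(x,CN^{-1/s})$, $x\in O$, with $\mu(X_x)=1/N$.

Conversely, a hyperbolic system having such orbits for infinitely many $N$ preserves a regular measure.
\end{theorem}

\begin{remark}
Comparing volumes shows that both bounds in \eqref{delone} are optimal up to the constant. The partition in case (a) gives $|\int\varphi\,d\mu_O-\int\varphi\,d\mu|\le C\,\mathrm{Lip}(\varphi)N^{-1/s}$. No set of $N$ points, invariant or not, achieves a better order.
\end{remark}

\begin{definition}
Following \cite{YG}, periodic orbits $O_k$ are {\em uniformly distributed} if $T(O_k)\to\infty$ and $\inf_k d(O_k)^sT(O_k)>0$. Denote by $\mathcal N_c(N)$ the number of periodic orbits with $T(O)\le N$ and $d(O)^sT(O)\ge c$.
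\end{definition}

The growth rate of all periodic orbits is the topological entropy. The uniformly distributed ones detect the entropy of the invariant volume instead.

\begin{theorem}\label{count}
If a hyperbolic system preserves an ergodic regular measure $\mu$, then
$$
\lim_{c\to0}\liminf_{N\to\infty}\frac{\log\mathcal N_c(N)}N=\lim_{c\to0}\limsup_{N\to\infty}\frac{\log\mathcal N_c(N)}N=h_\mu(f).
$$
\end{theorem}

Denote this common limit by $h_{\rm ud}(f)$. The next corollary answers Question \ref{Q}. The existence of uniformly distributed orbits does not force a smooth conjugacy, but their abundance does.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Uniformly distributed periodic orbits exist for all $C^{1+\alpha}$ expanding maps, all volume preserving $C^1$-small perturbations of hyperbolic toral endomorphisms, and all geodesic flows of closed negatively curved manifolds. They also exist for all mixing $C^{1+\alpha}$ conformal repellers of Hausdorff dimension $s>0$.
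\item A transitive $C^2$ Anosov diffeomorphism or flow has uniformly distributed periodic orbits if and only if it preserves a volume with positive continuous density.
\item A smooth expanding circle map satisfies $h_{\rm ud}=h_{\rm top}$ if and only if it is smoothly conjugate to a linear map. The geodesic flow of a closed negatively curved surface satisfies $h_{\rm ud}=h_{\rm top}$ if and only if the curvature is constant.
\end{enumerate}
\end{corollary}

The last two results describe what happens without an invariant volume, and without hyperbolicity.

\begin{proposition}\label{gap}
If a transitive $C^2$ Anosov diffeomorphism of a closed connected $s$-manifold preserves no regular measure, then there are $\kappa,C>0$ with $d(O)^{s-\kappa}T(O)\le C$ for all periodic orbits.
\end{proposition}

\begin{theorem}\label{generic}
Let $f$ be a $C^1$-generic volume preserving diffeomorphism of a closed connected manifold of dimension $s\ge2$. If $f$ has uniformly distributed periodic orbits with $\mu_{O_k}\to\vol$, then $f$ has a dominated splitting. If $s=2$, such orbits exist if and only if $f$ is Anosov.
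\end{theorem}

\begin{remark}
\begin{enumerate}
\item Besides \cite{YG}, the closest work is by Kong, Wang and Yu \cite{KWY} on strongly separated self-similar sets. They obtain separation with every exponent below the dimension, and with the dimension itself, by de Bruijn sequences, when the contraction ratios are equal.
\item For transitive Anosov flows, Gou\"ezel and Lefeuvre \cite[Lemma 3.4]{GL} constructed orbits which are polynomially dense and polynomially separated, with unspecified exponents. Efficiently dense closed geodesics on hyperbolic surfaces are constructed in \cite{BPS}.
\item A $C^1$-generic expanding map has no absolutely continuous invariant probability measure \cite{AB}. By Lemma \ref{limit}, the answer to the first part of Question \ref{Q} is therefore different for $C^1$ maps: generically there are no uniformly distributed orbits.
\end{enumerate}
\end{remark}

The proof of Theorem \ref{main} goes as follows. We cut $X$ into small cells and round the invariant measure to an Eulerian graph whose edges are orbit segments of a large fixed length $K$. Every Euler circuit is shadowed by a periodic orbit of the right length and density. This step is in the spirit of Lax's theorem \cite{Lax} and of de Bruijn sequences. The difficulty is separation, since shadowing moves points by more than the distance we want to keep. However, two very close points of the orbit force two pieces of the circuit to run side by side. We exclude this with a local lemma for Euler circuits. It combines the local lemma for permutations \cite{ES,LuS} with Alpern's way of merging cycles \cite{Al}. A related problem for undirected Euler tours is studied in \cite{Le}.

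We do not know whether the converse in Theorem \ref{generic} holds in higher dimension.

\begin{question}
Does a $C^1$-generic volume preserving diffeomorphism with a dominated splitting have uniformly distributed periodic orbits?
\end{question}

\section{Preliminary}

This section contains the local lemma for Euler circuits (Proposition \ref{euler}) and the facts about hyperbolic systems that we need.

\begin{theorem}[\cite{ES}, {\cite[Chapter 5]{AS}}]\label{LLL} (Lopsided Local Lemma)
Let finitely many events $A_i$ be the vertices of a graph. Assume that $\PP(A_i\cap Z)\le\PP(A_i)\PP(Z)$ whenever $Z$ is an intersection of complements of events which are distinct from and not adjacent to $A_i$. If numbers $y_i\in[0,1)$ satisfy $\PP(A_i)\le y_i\prod_{j\sim i}(1-y_j)$ for all $i$, then with probability at least $\prod_i(1-y_i)$ no $A_i$ occurs.
\end{theorem}

Let $G$ be a finite directed graph with edge set $E$. Loops and multiple edges are allowed. Assume that $G$ is {\em balanced}: each vertex $v$ has the same number $\deg v$ of incoming and of outgoing edges. A {\em transition} at $v$ is a pair $(e,e')$ where $e$ ends at $v$ and $e'$ starts at $v$. A {\em transition system} is a permutation $\pi$ of $E$ such that every $(e,\pi e)$ is a transition. An Euler circuit is a transition system with a single cycle.

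A {\em pattern} $p$ is a nonempty set of transitions with distinct first entries and distinct second entries. Its {\em weight} $\omega(p)$ is the product, over its transitions, of $1/\deg v$, where $v$ is the vertex of the transition. We write $e\in p$ if the edge $e$ appears in $p$, and $p\subset\pi$ if $\pi e=e'$ for all transitions $(e,e')$ of $p$.

\begin{proposition}\label{euler}
Let $G$ be connected and balanced, with all degrees at least $2k$. Let $\cF$ be a family of patterns, each with at most $k$ transitions, such that
$$
\sum_{p\in\cF,\ e\in p}\omega(p)\le\frac1{40k\cdot10^k}\qquad\text{for every }e\in E.
$$
Then at least $3^{-|E|}\prod_v(\deg v)!$ Euler circuits contain no pattern of $\cF$.
\end{proposition}

\begin{proof}
Order the incoming edges at each vertex as $e_1,e_2,\dots$. Given a transition system $\pi$, go through all transpositions $(e_{2i-1}\,e_{2i})$ at all vertices, and then through all $(e_{2i}\,e_{2i+1})$. Whenever the two edges lie on different cycles of the current permutation, compose it on the right with the transposition. This merges the two cycles. At the end all edges at any given vertex lie on one cycle. Since $G$ is connected, the result $\pi^*=\pi\sigma$ is an Euler circuit. The permutation $\sigma$ moves each edge by at most two places. There are at most $2^{|E|}$ possible $\sigma$, so $\pi\mapsto\pi^*$ is at most $2^{|E|}$-to-one.

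Let $\cF'$ consist of all patterns obtained from members of $\cF$ by moving each first entry by at most two places. If $\pi$ contains no pattern of $\cF'$, then $\pi^*$ contains none of $\cF$. Each $p\in\cF$ gives at most $5^k$ patterns, all of weight $\omega(p)$. If one of these involves $e$, then $p$ involves one of at most five edges determined by $e$. Choose $\pi$ uniformly among the $\prod_v(\deg v)!$ transition systems. Since degrees are at least $2k$, we have $\PP(p\subset\pi)\le2^k\omega(p)$. Hence
\begin{equation}\label{load}
\sum_{p\in\cF',\ e\in p}\PP(p\subset\pi)\le\frac1{8k}\qquad\text{for every }e\in E.
\end{equation}

Call two patterns adjacent if they have an edge in common. Let $Z$ be the event that $\pi$ avoids some given patterns not adjacent to $p$. Let $q$ be any pattern with the same first entries as $p$, and let $I,J$ be the sets of second entries of $p,q$. There is a permutation $\xi$ of $E$, preserving initial vertices, which sends each second entry of $p$ to the corresponding one of $q$, sends $J\setminus I$ onto $I\setminus J$, and fixes all other edges. If $p\subset\pi$, then $q\subset\xi\pi$, and every transition of $\xi\pi$ which is not in $\pi$ involves an edge of $p$. Thus $\PP(\{p\subset\pi\}\cap Z)\le\PP(\{q\subset\pi\}\cap Z)$. Summing over the $1/\PP(p\subset\pi)$ choices of $q$ verifies the first hypothesis of Theorem \ref{LLL}.

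Put $y_p=2\PP(p\subset\pi)$. A pattern has at most $2k$ edges, so \eqref{load} gives $\prod_{q\sim p}(1-y_q)\ge1/2$. Therefore $\pi$ avoids $\cF'$ with probability at least $\prod_p(1-y_p)\ge(3/4)^{|E|}$, where we used \eqref{load} again. Since $3/8>1/3$, the conclusion follows.
\end{proof}

From now on $f$ is a hyperbolic system, and $\Lambda\ge2$ is a Lipschitz constant for $f$, or for all $f^t$ with $|t|\le1$ in case (b). The next lemma is classical.

\begin{lemma}\label{shadow}
There are $\delta_0>0$ and $C_0\ge1$ with the following properties.
\begin{enumerate}
\item Let $(x_i,t_i)_{i\in\mathbb Z}$ have period $n$, with $t_i\ge1$ and $d(f^{t_i}x_i,x_{i+1})\le\delta\le\delta_0$. Then there are a point $z=f^Tz$ and times $\tau_i$ such that $\tau_{i+n}=\tau_i+T$, $|\tau_{i+1}-\tau_i-t_i|\le C_0\delta$, and
$$d(f^{\tau_i+t}z,f^tx_i)\le C_0\delta\qquad(0\le t\le t_i).$$
For maps, $\tau_{i+1}-\tau_i=t_i$.
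\item If $x,y$ lie on distinct periodic orbits with periods in $[T,T+\delta_0]$, then $d(f^kx,f^ky)>\delta_0$ for some integer $k\in[0,T]$. In particular there are finitely many orbits of bounded period.
\end{enumerate}
\end{lemma}

\begin{proof}
For flows see \cite[Theorem 3.1]{GL} and \cite{Bo1}. In case (c), compose the contracting inverse branches along the pseudo-orbit \cite[Chapter 4]{PU}. In case (a) the usual proof \cite[Theorem 6.4.15]{KH} does not need invertibility. Indeed, in charts along the pseudo-orbit an orbit solves $v_{j+1}=A_jv_j+g_j(v_j)$. Here $A_j$ is block triangular with respect to $F$, $g_j(0)=O(\delta)$, and $g_j$ has a small Lipschitz constant near $0$. Solving the quotient component backwards and then the $F$ component forwards, we see that $(v_j)\mapsto(v_{j+1}-A_jv_j)$ has an inverse on periodic sequences, bounded in the sup norm independently of the period. The contraction principle gives a unique small solution, of size $O(\delta)$. Existence gives (1) and uniqueness gives (2).
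\end{proof}

To treat maps and flows together we rescale the metric. Given a small $R>0$, put $\rho=d/R$ for maps. For flows, let $\rho(x,y)$ be the infimum of the costs of finite chains from $x$ to $y$, where a jump from $u$ to $v$ costs $d(u,v)/R$ and a move from $u$ to $f^tu$ costs $|t|$. Transporting the jumps by the flow shows that
\begin{equation}\label{tube}
\rho(x,y)\le A\ \Longrightarrow\ d(f^tx,y)\le C_AR\ \text{ for some }|t|\le A+1 .
\end{equation}
In all cases $\rho\le d/R$. Denote by $U(x,A)$ the closed $\rho$-ball of radius $A$ about $x$.

\begin{lemma}\label{geom}
Let $\mu$ be a regular invariant measure. There is $\theta\in[\Lambda^{-s},1)$, and for each $A>0$ there is $C_A$, such that the following hold for every integer $K\ge1$, once $R$ is small in terms of $A$ and $K$.
\begin{enumerate}
\item $C_A^{-1}R^s\le\mu(U(x,A))\le C_AR^s$.
\item The set $f^KU(x,A)$ is covered by at most $C_A\Lambda^{sK}$ balls $U(y,1)$.
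\item $\mu\big(U(x,A)\cap f^{-K}U(f^Kx,A)\big)\le C_A\theta^KR^s$.
\item If all cells of a partition $\cP$ have $\rho$-diameter at most $A$ and measure at least $R^s/A$, then $H_\mu(f^{-K}\cP\mid\cP)\ge Kh_\mu(f)-C_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For maps, (1) is immediate, and (2) follows by covering $U(x,A)$ with $C_A\Lambda^{sK}$ balls of $d$-radius $\Lambda^{-K}R$. For flows, let $\Sigma_x(r)$ be the $s$-disc of radius $r$ through $x$ orthogonal to the flow. By the definition of $\rho$ and \eqref{tube},
$$
f^{[-A/2,A/2]}\Sigma_x(R/C_A)\subset U(x,A)\subset f^{[-A-2,A+2]}\Sigma_x(C_AR).
$$
This gives (1). For (2), cover the last disc by discs of radius $\Lambda^{-K-A-3}R/2$, and the time interval by unit intervals.

In case (c), with expansion constant $\lambda>1$, the set in (3) lies within $d$-distance $A\lambda^{-K}R$ of $x$, which proves (3). Moreover $\cP$ is a generator for $f^K$. So $H_\mu(f^{-K}\cP\mid\cP)\ge h_\mu(f^K,\cP)=Kh_\mu(f)$.

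In cases (a) and (b), let $\sigma_1,\dots,\sigma_s$ be the singular values of $D_xf^K$, taken modulo the flow direction in (b). Put $J_K(x)=\prod_i\max(1,\sigma_i)$. The vectors of norm at most $a$ which this linear map sends into a given ball of radius $a$ lie in a box of volume $(2a)^s/J_K(x)$. We claim that
\begin{equation}\label{jac}
\mu\big(U(x,A)\cap f^{-K}U(f^Kx,A)\big)\le C_AR^s/J_K(x).
\end{equation}
In case (a) this follows by linearizing $f^K$ at $x$, as the error is $o(R)$ uniformly in $x$. In case (b), write a point of the set as $f^ty$ with $y\in\Sigma_x(C_AR)$ and $|t|\le A+2$. The Poincar\'e map along the orbit segment from $x$ to $f^Kx$ sends $y$ into $U(f^Kx,2A+3)$. By \eqref{tube}, this ball meets a transversal disc of small fixed radius at $f^Kx$ inside at most $C_A$ discs of radius $C_AR$. Linearizing the Poincar\'e map proves \eqref{jac}.

By hyperbolicity $\min_xJ_K(x)$ grows exponentially, so (3) holds. Also \eqref{jac} gives
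$$
H_\mu(f^{-K}\cP\mid\cP)=\int\log\frac{\mu(\cP(x))}{\mu(\cP(x)\cap f^{-K}\cP(f^Kx))}\,d\mu\ge\int\log J_K\,d\mu-C_A.
$$
By subadditivity, $\frac1K\int\log J_K\,d\mu$ is at least the integrated sum of the positive Lyapunov exponents. By Ruelle's inequality this is at least $h_\mu(f)$.
\end{proof}

The first half of the last lemma is the packing argument of \cite{YG}.

\begin{lemma}\label{limit}
Suppose that $T(O_k)\to\infty$ and $\mu_{O_k}\to\nu$. If $d(O_k)^sT(O_k)$ is bounded below, then $\nu\le C\,\vol$ for some $C$. If $r(O_k)^sT(O_k)$ is bounded above, then $\nu\ge C^{-1}\vol$ for some $C$.
\end{lemma}

\begin{proof}
Let $n=s$ for maps and $n=s+1$ for flows. Write $d,r,T$ for $d(O),r(O),T(O)$. For every $y\in X$,
$$
\mu_O(B(y,d/3))\le\frac{C}{Td^s}\,d^n,\qquad \mu_O(B(y,2r))\ge\frac1{CTr^s}\,r^n .
$$
For maps, the first ball contains at most one point of $O$ and the second at least one. For flows, the visits to the first ball lie in a time interval of length $2$ modulo $T$, so they last at most $Cd$ in total. The second ball is visited for a time at least $r/C$. Integrate both inequalities against $\varphi(y)\,d\vol(y)$, with $\varphi\ge0$ continuous, and use Fubini's theorem. The choice $\varphi=1$ gives $Td^s\le C$, so $d(O_k)\to0$. Under the second hypothesis $r(O_k)\to0$. Letting $k\to\infty$ proves both assertions.
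\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{main}}

The converse follows from Lemma \ref{limit}, applied to a limit of the periodic measures. So let $\mu$ be regular and invariant. Fix an integer $L$ with
\begin{equation}\label{L}
\Lambda^{2s}\theta^{L-1}<1,
\end{equation}
and put $\ell=6L$. We take a large integer $K$, and then $N$ large in terms of $K$. Constants $C$ depend only on $f$ and $\mu$. Constants $C_K$ may also depend on $K$.

In cases (b) and (c) put $m=\lfloor N/K\rfloor$. In case (a) write $N=mK+q$ with $K\le q<2K$. Define $D$ and $R$ by
$$
D=\Lambda^{2sK},\qquad mR^s=D .
$$
Thus $R^s\asymp DK/N$.

\medskip\noindent{\bf Step 1. The cells.}
Take a maximal set of points with pairwise $\rho$-distances greater than $1$. Their Voronoi cells form a partition $\cP$, where the cell $P$ with centre $c_P$ satisfies $U(c_P,1/2)\subset P\subset U(c_P,1)$. By Lemma \ref{geom}(1), a $\rho$-ball of radius $A$ contains at most $C_A$ centres, and
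\begin{equation}\label{cells}
D/C\le m\mu(P)\le CD,\qquad \#\cP\le Cm/D .
\end{equation}

In case (a) we also arrange that every $m\mu(P)$ is an integer. Join two cells if their centres have $\rho$-distance at most $2$. This graph is connected because $X$ is. Choose a rooted spanning tree. Proceeding from the leaves, let each cell give its parent a part of its original set, of measure less than $1/m$, so that its own measure becomes a multiple of $1/m$. The root then has this property too. For large $K$, \eqref{cells} still holds. In all cases we now have $P\subset U(c_P,3)$.

\medskip\noindent{\bf Step 2. The graph.}
Put $w(P,Q)=m\mu(P\cap f^{-K}Q)$. By invariance, the row sum and the column sum of $w$ at $P$ both equal $m\mu(P)$. A real circulation in a network can be rounded to an integer circulation, each value being rounded up or down \cite[Chapter 11]{Sch}. Apply this after splitting each vertex into an entrance and an exit joined by an arc. We get a balanced graph on the vertex set $\cP$, in which the number of edges from $P$ to $Q$ is a rounding of $w(P,Q)$, and $\deg P$ is a rounding of $m\mu(P)$. To each edge $e$ from $P$ to $Q$ attach a point $x_e\in P\cap f^{-K}Q$ and the time $t_e=K$.

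We now make the graph connected. Call two cells {\em neighbours} if their centres have $\rho$-distance at most $10$. Let $H$ be the graph on the set of components in which two components are joined if they contain neighbours. In cases (a) and (b), $H$ is connected because $X$ is.

In case (c), let $Y$ be the union of the cells belonging to one component of $H$. It has $\rho$-distance at least $8$ from its complement, so it is open and closed. Let $x\in Y$. The ball $B(x,\Lambda^{-K}R)$ has $m\mu$-measure at least $\Lambda^{sK}/C$, and this ball and its image under $f^K$ meet at most $C$ cells. So for large $K$ there are cells $P$ meeting $U(x,1)$ and $Q$ meeting $U(f^Kx,1)$ with $w(P,Q)\ge1$. Then $P\subset Y$, hence $Q\subset Y$, hence $f^Kx\in Y$. By mixing $Y=X$, so $H$ is connected here too.

For each edge of a spanning tree of $H$, take a corresponding pair of neighbours, choose an edge entering each of them, and exchange the terminal vertices of these two edges. A cell has at most $C$ neighbours and degree at least $D/C$, so all chosen edges can be taken distinct. Starting with an Euler circuit in each component, each exchange joins two circuits into one. Thus the new graph is connected and has the same degrees.

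In case (a) we add one more edge. Since $\mu$ has full support, $f$ is chain recurrent. A chain recurrent map of a connected compact space is chain mixing \cite{RW}. So by Lemma \ref{shadow}, $f^q$ has a fixed point $x_e$ if $K$ is large. Add a loop $e$ at its cell, with $t_e=q$. Then $\sum_et_e=mK+q=N$.

Denote the final graph by $G$, its edge set by $E$, and the number of edges from $P$ to $Q$ by $n(P,Q)$. It is connected and balanced, and
\begin{equation}\label{round}
|\deg P-m\mu(P)|\le2,\qquad|n(P,Q)-w(P,Q)|\le C,\qquad|E|=m(1+O(1/D)).
\end{equation}
Lemma \ref{geom}(3) gives $w(P,Q)\le C\theta^KD$. Since $\theta^KD\ge1$, we get
\begin{equation}\label{spread}
n(P,Q)\le C\theta^KD.
\end{equation}
Finally, an edge $e$ from $P$ to $Q$ satisfies $\rho(x_e,c_P)\le3$ and $\rho(f^{t_e}x_e,c_Q)\le13$.

\medskip\noindent{\bf Step 3. Shadowing a circuit.}
Put $S(e)=\{f^tx_e:0\le t\le t_e\}$. Let $(e_i)_{i\in\mathbb Z}$ be an Euler circuit of $G$, written with period $|E|$. Apply Lemma \ref{shadow} to the segments $(x_{e_i},t_{e_i})$ with $\delta=CR$. For flows, first change each $t_{e_i}$ by a bounded amount, using \eqref{tube}. We obtain a point $z=f^Tz$, times $\tau_i$, and a constant $C_1$ independent of $K$, $N$ and the circuit, such that:
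\begin{itemize}
\item[(S1)] $K/2\le\tau_{i+1}-\tau_i\le3K$;
\item[(S2)] $\rho(f^tz,S(e_i))\le C_1$ for $\tau_i\le t\le\tau_{i+1}$;
\item[(S3)] $f^{\tau_i}z$ has $\rho$-distance at most $C_1$ from the centre of the initial vertex of $e_i$.
\end{itemize}
Moreover $T=N(1+O(1/K))$, and $T=N$ in case (a). The circuit visits every cell. So by (S3) and \eqref{tube}, the orbit $O$ of $z$ satisfies
\begin{equation}\label{dense}
r(O)\le CR.
\end{equation}

\medskip\noindent{\bf Step 4. Choosing the circuit.}
For $S\subset X$, let $\Gamma(S)$ be the set of cells $P$ with $\rho(c_P,S)\le2C_1+1$. By a {\em walk} we mean a directed walk $\gamma=(g_0,\dots,g_\ell)$ with $\ell+1$ edges. Put $S(\gamma)=\bigcup_uS(g_u)$. Let $v_u$ be the initial vertex of $g_u$, and give $\gamma$ the weight $\prod_{u=1}^\ell(\deg v_u)^{-1}$. We say that $\gamma$ {\em follows} $S$ if $v_1,\dots,v_L\in\Gamma(S)$. A {\em trail} is a walk with distinct edges. Its transitions form a pattern of the same weight. Call a periodic orbit {\em short} if its period is at most $3K(\ell+1)+1$. Let $\cF$ consist of the patterns formed by
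\begin{itemize}
\item[(I)] two edge-disjoint trails $\gamma,\gamma'$ such that $\gamma$ follows $S(\gamma')$ and $\gamma'$ follows $S(\gamma)$;
\item[(II)] one trail which follows a short periodic orbit.
\end{itemize}

We need two estimates. First, since $G$ is balanced, the walks with a given edge in a given position have total weight $1$.

Second, let $S$ be a set $S(\gamma)$ or a short orbit, so that $\#\Gamma(S)\le CK$. For a walk following $S$ there are at most $(CK)^L$ choices of $v_1,\dots,v_L$, and then at most $CD$ choices of $g_0$. Each of $g_1,\dots,g_{L-1}$ has prescribed ends, so by \eqref{spread} its choices contribute total weight at most $C\theta^K$. The remaining edges contribute total weight $1$. Hence the walks following $S$ have total weight at most
$$
\eta_K=CD\,(CK)^L(C\theta^K)^{L-1}.
$$
By \eqref{L}, $\eta_K\to0$ as $K\to\infty$.

Fix an edge $e$. By the two estimates, the patterns of type (I) involving $e$ have total weight at most $(\ell+1)\eta_K$. Suppose that a trail containing $e$ follows a short orbit $O'$. Starting from $v_1$, and using the invariance of $O'$ and the Lipschitz bound at each edge, we see that the centre of the terminal vertex of $e$ has $d$-distance at most $C_KR$ from $O'$. There are finitely many short orbits, and they do not depend on $N$. So for large $N$ the edge $e$ determines $O'$. The patterns of type (II) involving $e$ therefore have total weight at most $\eta_K$.

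For large $K$, Proposition \ref{euler} applies with $k=2\ell$. It gives at least
\begin{equation}\label{many}
3^{-|E|}\prod_P(\deg P)!
\end{equation}
Euler circuits containing no pattern of $\cF$. We call them {\em good}.

\medskip\noindent{\bf Step 5. Separation.}
Let $z$ shadow a good circuit, and put $\varepsilon=C_0^{-1}\Lambda^{-3KL}$. We claim that
\begin{equation}\label{sep}
d(f^az,f^bz)\ge\varepsilon R\qquad\text{whenever }1\le b-a\le T-1.
\end{equation}
Suppose not, and let $a\in[\tau_i,\tau_{i+1})$, $b\in[\tau_j,\tau_{j+1})$. Replacing $(a,b)$ by $(b,a+T)$ if necessary, we may assume that $0\le j-i\le|E|/2$. Put $\gamma=(e_i,\dots,e_{i+\ell})$ and $\gamma'=(e_j,\dots,e_{j+\ell})$.

Assume first that $j-i>\ell$. Then $\gamma$ and $\gamma'$ are edge-disjoint trails. For $1\le u\le L$, the time $t=\tau_{i+u}-a$ lies in $(0,3KL]$. Hence $\rho(f^{\tau_{i+u}}z,f^{b+t}z)\le\Lambda^{3KL}\varepsilon\le1$. Since $\ell K/2=3KL$, (S1) gives $\tau_j\le b+t\le\tau_{j+\ell+1}$. By (S2) and (S3), the initial vertex of $e_{i+u}$ belongs to $\Gamma(S(\gamma'))$. Thus $\gamma$ follows $S(\gamma')$. In the same way $\gamma'$ follows $S(\gamma)$. This is a pattern of type (I), a contradiction.

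Assume now that $j-i\le\ell$. Then $1\le b-a\le3K(\ell+1)$. Lemma \ref{shadow}, applied to the single segment $(f^az,b-a)$, gives a point $z'$ on a short orbit $O'$ with $d(z',f^az)\le C_0\varepsilon R$. So $\rho(f^{a+t}z,O')\le1$ for $0\le t\le3KL$. By (S3), $\gamma$ follows $O'$. This is a pattern of type (II), again a contradiction.

This proves \eqref{sep}. A smaller period of $z$ would have a multiple in $[1,T-1]$, so $T(O)=T$ and $d(O)\ge\varepsilon R$. Fixing $K$ and using \eqref{dense}, we obtain \eqref{delone}.

\medskip\noindent{\bf Step 6. The partition in case (a).}
Apart from the added loop, exactly $m\mu(P)$ edges start at $P$. Divide $P$ into sets $P_e$ of measure $1/m$, one for each of these edges. By invariance,
$$
\mu=\frac1K\sum_e\sum_{t=0}^{K-1}f^t_*(\mu|_{P_e}).
$$
The term with indices $(e_i,t)$ has mass $1/(mK)\ge1/N$ and is carried by $B(f^{\tau_i+t}z,C_KR)$. These terms account for all but $q<2K$ points of $O$. Hence, for nonempty $Y\subset O$, the closed $C_KR$-neighbourhood of $Y$ has measure at least $(\#Y-2K)/N$.

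Now enlarge the radius by $3R$. Either the new neighbourhood is all of $X$, or by connectedness it contains a ball of radius $R$ disjoint from the old one. Such a ball has measure at least $DK/(CN)\ge2K/N$. In both cases the new neighbourhood has measure at least $\#Y/N$. The marriage theorem for non-atomic measures gives disjoint sets $X_x\subset B(x,(C_K+4)R)$ of measure $1/N$. Each point of the remaining null set is assigned to a nearest $x\in O$. \qed

\subsection{Proof of Theorem \ref{count}}

For the lower bound we estimate how many good circuits can give the same orbit $O$. List each circuit from a fixed edge, and measure the times $\tau_i$ from a fixed point of $O$, with $\tau_0\in[0,T)$. By (S1), there are at most $2N(3K)^{|E|}$ possible sequences $(\lfloor\tau_i\rfloor)_{0\le i<|E|}$. Given this sequence, (S3) leaves at most $C$ choices for each vertex of the circuit. Given the vertices, there are at most $\prod_{P,Q}n(P,Q)!$ circuits. By \eqref{many}, the number $M$ of orbits obtained satisfies, for large $N$,
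$$
\log M\ge\sum_P\log(\deg P)!-\sum_{P,Q}\log n(P,Q)!-Cm\log K.
$$
Use $x\log x-x\le\log x!\le x\log x$, and then replace $\deg P$ by $m\mu(P)$ and $n(P,Q)$ by $w(P,Q)$. By \eqref{round}, each replacement costs at most $C\log D\le CK$. By Lemma \ref{geom}(2), the number of nonzero terms is at most $C\Lambda^{sK}\#\cP\le Cm\Lambda^{-sK}$. So the total cost is at most $Cm$, and
\begin{align*}
\log M&\ge\sum_Pm\mu(P)\log(m\mu(P))-\sum_{P,Q}w(P,Q)\log w(P,Q)-Cm\log K\\
&=mH_\mu(f^{-K}\cP\mid\cP)-Cm\log K\ \ge\ m\big(Kh_\mu(f)-C\log K\big),
\end{align*}
by Lemma \ref{geom}(4). All these orbits have period at most $N(1+C/K)$ and satisfy $d(O)^sT(O)\ge1/C_K$. Letting $N\to\infty$ and then $K\to\infty$ gives the lower bound.

For the upper bound fix $c>0$, and suppose that $h=\limsup\frac1N\log\mathcal N_c(N)>0$. By the pigeonhole principle there are $T_k\to\infty$ and families $\mathcal O_k$ of orbits, with periods in $[T_k,T_k+\delta_0]$ and $d(O)^sT(O)\ge c$, such that $\liminf T_k^{-1}\log\#\mathcal O_k\ge h$. Choose one point on each orbit. By Lemma \ref{shadow}(2), these points form a $(\lfloor T_k\rfloor+1,\delta_0)$-separated set for $f^1$.

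By Misiurewicz's lemma \cite[Lemma 4.5.2]{KH}, some limit $\nu$ of the uniform measures on the corresponding orbit segments has $h_\nu(f^1)\ge h$. For flows, replace $\nu$ by $\int_0^1f^t_*\nu\,dt$, which has the same entropy. Then $\nu$ is a limit of averages of measures $\mu_O$ with $O\in\mathcal O_k$. The bound in the proof of Lemma \ref{limit} is uniform over these orbits, so $\nu\le C\,\vol$. Thus $\nu\ll\mu$, and ergodicity gives $\nu=\mu$. Hence $h\le h_\mu(f)$. \qed

\subsection{Proof of Corollary \ref{cor} and Proposition \ref{gap}}

\noindent{\bf Proof of Corollary \ref{cor}.}
(1) A $C^{1+\alpha}$ expanding map preserves an ergodic measure with positive continuous density. On a mixing conformal repeller of dimension $s$, the Gibbs measure of $-s\log|Df|$ gives mass comparable to $r^s$ to balls of radius $r$. See \cite{PU} for both facts. Anosov endomorphisms form a $C^1$-open set \cite{Pr}. Geodesic flows in negative curvature are Anosov and preserve the Liouville measure, which is ergodic. So Theorem \ref{main} applies in each case.

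(2) One direction is Theorem \ref{main}. For the other, Lemma \ref{limit} gives an absolutely continuous invariant probability measure. For a transitive $C^2$ Anosov system such a measure has a positive continuous density \cite{LS}.

(3) By Theorem \ref{count}, $h_{\rm ud}=h_{\rm top}$ means that the smooth invariant measure $\mu$ has maximal entropy. For a circle map, the unique measure of maximal entropy is the pullback of Lebesgue measure by a topological conjugacy to the linear map. If this measure is $\mu$, then the conjugacy is, up to sign, a primitive of the smooth positive density of $\mu$. Conversely, a smooth conjugacy pulls Lebesgue measure back to $\mu$. For surfaces, Katok \cite{Ka} proved that the Liouville measure has maximal entropy exactly when the curvature is constant. \qed

\medskip\noindent{\bf Proof of Proposition \ref{gap}.}
The SRB measures $\mu^+$ of $f$ and $\mu^-$ of $f^{-1}$ are different, since otherwise $f$ would preserve a regular measure \cite[Chapter 4]{Bo2}. Choose a smooth $\varphi$ with $\int\varphi\,d\mu^+=-2$ and $\int\varphi\,d\mu^-=2$. Put $\varphi_k=\frac1k\sum_{i<k}\varphi\circ f^i$. The large deviation estimate for Anosov diffeomorphisms \cite{Yo} gives
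$$\vol\{\varphi_k\ge-1\}\le Ce^{-\beta k}$$
for some $\beta>0$, and the same holds for $(f^{-1},-\varphi)$. Let $\Lambda$ be a Lipschitz constant for both $f$ and $f^{-1}$.

Let $O$ be a periodic orbit. Since $d(O)^sT(O)\le C$, we may assume that $d=d(O)$ is small. By symmetry we may assume that $\int\varphi\,d\mu_O\ge0$. Take $k=\lfloor\log(1/d)/(2\log\Lambda)\rfloor$. The function $\varphi_k$ is bounded by $\max|\varphi|$ and has nonnegative mean on $O$. So $\varphi_k(x)\ge-1/2$ for at least $T(O)/C$ points $x\in O$. As $\Lambda^kd\le\sqrt d$, the disjoint balls $B(x,d/3)$ around these points lie in $\{\varphi_k\ge-1\}$. Hence $T(O)d^s\le Cd^\kappa$ with $\kappa=\beta/(2\log\Lambda)$. \qed

\subsection{Proof of Theorem \ref{generic}}

We use two results on volume preserving $C^1$ diffeomorphisms. First, there is a residual set $\mathcal R$ each of whose elements either has a dominated splitting, or is a limit of volume preserving diffeomorphisms $g$ with a point $x=g^nx$ such that $D_xg^n=I$ \cite{BDP,BC}. Second, the derivative along a given periodic orbit can be changed to any sufficiently close volume preserving one by a $C^1$-small volume preserving perturbation which keeps the orbit. This is the conservative Franks lemma \cite{BDP}.

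For an integer $V\ge1$, let $\mathcal U_V$ be the set of $f$ for which there are a point $x$, a compact symmetric convex set $W\subset T_xX$ of volume greater than $V$, and an integer $k_0$, such that
\begin{equation}\label{body}
\min_{0\le k\le k_0}|D_xf^kv|<1\qquad\text{for all }v\in W.
\end{equation}
This set is $C^1$-open.

Its closure contains every $g$ with $g^nx=x$ and $D_xg^n=I$. Indeed, take orthonormal coordinates on $T_xX$, and let
$$W=\{v:b^{-2}v_1^2+v_2^2+\dots+v_s^2\le1/4\},$$
with $b$ so large that the volume exceeds $V$. Change $D_xg^n$ to the linear map which rotates $(v_1/b,v_2)$ by a very small irrational multiple of $\pi$ and fixes the other coordinates. The orbit of each $v\in W$ then accumulates on a vector of $W$ with $v_1=0$, whose norm is at most $1/2$. Compactness gives \eqref{body}.

Let $f$ belong to $\mathcal R$ and lie outside the nowhere dense sets $\partial\mathcal U_V$. Suppose that $f$ has no dominated splitting, so that $f\in\mathcal U_V$ for every $V$. Suppose also that it has periodic orbits with $T(O_j)\to\infty$, $d(O_j)^sT(O_j)\ge c>0$ and $\mu_{O_j}\to\vol$.

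Fix $V$, and work in the exponential chart at the point $x$ of \eqref{body}. By compactness and continuity of the derivative, there is a small ball $B$ around $x$ with the following property. If $t$ is small, $y,y'\in B$ and $y-y'\in tW$, then $d(f^ky,f^ky')<t$ for some $k\le k_0$. Take $t=d(O_j)$, which tends to $0$. Since $f$ is injective, the sets $y+\frac t2W$ with $y\in O_j\cap B$ are disjoint. Comparing volumes gives, for large $j$,
$$
2^{-s}cV\,\mu_{O_j}(B)\le\#(O_j\cap B)\,(t/2)^sV\le C\,\vol(B),
$$
where $C$ depends only on $X$. Letting $j\to\infty$, we get $cV\le2^sC$. This is impossible for large $V$, and the first assertion follows.

An area preserving surface diffeomorphism with a dominated splitting is Anosov \cite{BV}. Conversely, Theorem \ref{main} gives every area preserving $C^1$ Anosov diffeomorphism uniformly distributed periodic orbits whose measures converge to the area. \qed

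\section{References}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
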